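\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\TV}{TV}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The exact condition on the noise]
{Finite difference schemes for conservation laws driven by L\'evy noise:
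the exact condition for Kuznetsov's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study semi-discrete flux-splitting schemes, such as the Engquist--Osher scheme,
for scalar conservation laws on $\R^d$ with homogeneous multiplicative L\'evy noise.
Koley, Majee and Vallet proved that the mean $L^1$ error is $\mathcal O(\sqrt{\Dx})$
for $d=1$ and compactly supported Lipschitz noise coefficients. Among all continuous
coefficients of linear growth, we determine exactly those for which the estimate holds
in Kuznetsov's form. The stochastic differential equation obtained by deleting the flux
must be pathwise unique, and its jumps must obey an explicit crossing bound.
No modulus of continuity is needed. If the jumps preserve order, pathwise uniqueness
alone is necessary and sufficient, and the error bound does not depend on the noise.
Its constant is then optimal up to the factor $\sqrt\pi$. The main tool is a converse
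of the Yamada--Watanabe argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\PP)$ with the usual
conditions. We suppose that it carries a real Brownian motion $W$ and a Poisson random
measure $N$ of intensity $m(dz)\,dt$, where $m$ is a Radon measure on $\R\setminus\{0\}$,
and we write $\widetilde N$ for the compensated measure. Our subject is the approximation of
\begin{equation}\label{eq:spde}
\begin{cases}
du+\Div f(u)\,dt=\sigma(u)\,dW(t)+\displaystyle\int_{|z|>0}\eta(u;z)\,\widetilde N(dz,dt)
 &\text{in }\Pi_T=(0,T)\times\R^d,\\
u(0,\cdot)=u_0 &\text{in }\R^d .
\end{cases}
\end{equation}
The solutions that do not depend on $x$ are those of the scalar equation
\begin{equation}\label{eq:sde}
dX_t=\sigma(X_t)\,dW(t)+\int_{|z|>0}\eta(X_{t-};z)\,\widetilde N(dz,dt).
\end{equation}
An error estimate for \eqref{eq:spde} therefore presupposes some stability of
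\eqref{eq:sde}. We show that nothing more is needed.

\subsection{Stochastic Balance Laws}
Without noise, the theory of \eqref{eq:spde} is due to Vol'pert \cite{Volpert} and
Kru\v zkov \cite{Kruzkov}. Multiplicative Brownian noise was treated by Feng and Nualart
\cite{FN}, Debussche and Vovelle \cite{DV}, Chen, Ding and Karlsen \cite{CDK}, and Bauzet,
Vallet and Wittbold \cite{BVW}. For L\'evy noise see Biswas et al.\ \cite{BKaM,BKoM}.
All these works prescribe a modulus of continuity for the noise coefficient. Usually it is
Lipschitz; in \cite{DV} a modulus $o(\sqrt r)$ is allowed.

We introduce a compact notation for the noise. Let $H=\R\times L^2(m)$, with Hilbert norm
$\|\cdot\|$, and let $G(a)=(\sigma(a),\eta(a;\cdot))\in H$. For a predictable $H$-valued
process $g=(g_0,g_1)$ put
\[
M_t(g)=\int_0^t g\,dM:=\int_0^t g_0\,dW+\int_0^t\!\!\int_{|z|>0}g_1(z)\,\widetilde N(dz,ds),
\qquad\text{so that}\quad \E|M_t(g)|^2=\E\int_0^t\|g\|^2ds .
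\]
Let $\Phi\in C^2(\R^n)$ have bounded first and second derivatives. For $p\in\R^n$ and
$g\in H^n$ define
\begin{align*}
\mathcal I\Phi(p,g)&=\tfrac12\nabla^2\Phi(p)g_0\cdot g_0
 +\int_{|z|>0}\big\{\Phi(p+g_1)-\Phi(p)-\nabla\Phi(p)\cdot g_1\big\}\,m(dz),\\
\mathcal N\Phi(p,g)&=\big(\nabla\Phi(p)\cdot g_0,\ \Phi(p+g_1)-\Phi(p)\big)\in H .
\end{align*}
Both maps are continuous in $(p,g)$, with $|\mathcal I\Phi|\le C\|g\|^2$ and
$\|\mathcal N\Phi\|\le C\|g\|$. If $dP=\mu\,dt+g\,dM$, the It\^o--L\'evy formula reads
\[
d\Phi(P)=\big\{\nabla\Phi(P)\cdot\mu+\mathcal I\Phi(P,g)\big\}dt+\mathcal N\Phi(P_-,g)\,dM .
\]

Write $\br x=(1+|x|^2)^{1/2}$ and $\psi_\gamma(x)=e^{-\gamma\br x}$. A random function $v$
is \emph{tempered} if $\E\int v^2\psi_\gamma\,dx<\infty$ for every $\gamma>0$. A process is
tempered if each of these quantities is essentially bounded on $[0,T]$. We denote by
$\TV_i(w)$ the total mass of the measure $\partial_iw$, and put $\TV=\sum_i\TV_i$.

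\begin{defi}[Entropy Pair]
An entropy pair $(\beta,\zeta)$ consists of a convex $\beta\in C^2(\R)$, with $\beta''$ of
compact support, and a primitive $\zeta:\R\to\R^d$ of $\beta'f'$.
\end{defi}

\begin{defi}[BV Entropy Solution]\label{def:sol}
A tempered predictable process $u$ with $\E\int_0^T\TV(u(t))\,dt<\infty$ is a BV entropy
solution of \eqref{eq:spde} if, for each entropy pair and each
$0\le\varphi\in C_c^\infty([0,T)\times\R^d)$, almost surely
\begin{multline}\label{eq:entropy}
\int\beta(u_0)\varphi(0,x)\,dx+\int_{\Pi_T}\big\{\beta(u)\partial_t\varphi
 +\zeta(u)\cdot\nabla\varphi+\mathcal I\beta(u,G(u))\,\varphi\big\}\,dx\,dt\\
 +\int_0^T\Big(\int\mathcal N\beta(u,G(u))\,\varphi\,dx\Big)dM\ \ge0 .
\end{multline}
\end{defi}

The choice $\beta(a)=\pm a$ gives, for $\varphi\in C_c^\infty(\R^d)$ and a.e.\ $t$,
\begin{equation}\label{eq:weak}
\int u(t)\varphi\,dx=\int u_0\varphi\,dx+\int_0^t\!\!\int f(u)\cdot\nabla\varphi\,dx\,ds
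 +\int_0^t\Big(\int G(u)\varphi\,dx\Big)dM .
\end{equation}
The right side is continuous in $t$ with values in $L^2(\Omega)$. After a change on a null
set of times, $u$ is therefore weakly continuous in each space
$L^2(\PP\otimes\psi_\gamma dx)$, and \eqref{eq:weak} holds for every $t\in[0,T]$.
We always use this representative.

\subsection{Numerical Schemes}
For deterministic problems with BV data, Kuznetsov \cite{Kuznetsov} bounded the $L^1$ error
of a monotone scheme by the initial error plus $C\TV(u_0)\sqrt{t\Dx}$. The order is sharp
\cite{TT}. In the stochastic case, convergence of splitting and finite volume methods was
studied by Holden and Risebro \cite{HR}, Kr\"oker and Rohde \cite{KR}, Bauzet, Charrier and
Gallou\"et \cite{BCG}, and Majee \cite{Majee}. Dotti and Vovelle \cite{DoV} and Dotti
\cite{Dotti} prove convergence, without a rate, under the modulus $o(\sqrt r)$.

Our starting point is the theorem of Koley, Majee and Vallet \cite{KMV}. They obtain the
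rate $\sqrt\Dx$ for the semi-discrete Engquist--Osher scheme in one dimension. They assume
that $\sigma$ and $\eta$ are Lipschitz and compactly supported in $u$, and that
$|\eta(a;z)-\eta(b;z)|\le\lambda^*|a-b|(|z|\wedge1)$ with $\lambda^*<1$. Koley and Vallet
\cite{KV} later proved rates for monotone schemes in several dimensions, with Wiener noise
and fractional diffusion. Behera and Majee \cite{BM} obtained the order $1/7$ for
degenerate parabolic equations with L\'evy noise, and Karlsen and Storr{\o}sten \cite{KS}
the order $1/3$ for time splitting. The noise is Lipschitz in each of these error estimates.

\subsection{Scope and Outline of the Paper}
We replace the hypotheses of \cite{KMV} on the noise by a necessary and sufficient
condition, in every dimension. We also prove existence and uniqueness of the BV entropy
solution under this condition, since the theories quoted above do not apply.

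The usual comparison argument replaces $|a-b|$ by a smooth convex function $\beta(a-b)$.
It needs $\beta''(a-b)|\sigma(a)-\sigma(b)|^2$ to be small, and so it needs a modulus of
continuity, as in the theorem of Yamada and Watanabe \cite{YW}. We instead build smooth
approximations $\Phi(a,b)$ of $|a-b|$ from the stability of \eqref{eq:sde} alone. This is
in the spirit of converse Lyapunov theorems \cite{Kellett}, and the smoothing uses Krylov's
device of shaking the coefficients \cite{Krylov}. The functions $\Phi$ need not be convex,
so they are not entropies. The key point is that both partial derivatives can be made at
most one in absolute value. This bound is enough to handle the scheme, by monotonicity, and
the exact solution, by Vol'pert's calculus. The time variable is never doubled.

Section~\ref{sec:frame} contains the assumptions, the scheme and the results.
Section~\ref{sec:apriori} constructs the functions $\Phi$ and puts the entropy condition in
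a form suited to them. The Main Theorem is proved in Section~\ref{sec:proof}, except for
the compactness and existence arguments, which are in Section~\ref{sec:app}.

\section{Technical Framework and Statement of the Main Result}\label{sec:frame}

Constants $C$ may vary between occurrences, and $\|\cdot\|_1$ is the norm of $L^1(\R^d)$.
The following assumptions are in force throughout.
\begin{itemize}
\item[\textbf{A.1}] $u_0$ is $\mathcal F_0$-measurable and tempered, and
 $V_i:=\E[\TV_i(u_0)]<\infty$ for $1\le i\le d$.
\item[\textbf{A.2}] $f:\R\to\R^d$ is Lipschitz.
\item[\textbf{A.3}] $G:\R\to H$ is continuous, and $\|G(a)\|\le C\br a$.
\end{itemize}
To measure how much the jumps reverse the order of two states, set
\[
\Lambda(a,b)=\Lambda(b,a)=2\int_{|z|>0}\big(b+\eta(b;z)-a-\eta(a;z)\big)^+\,m(dz),
\qquad a\ge b .
\]
Given $K\ge0$, we consider two conditions.
\begin{itemize}
\item[\textbf{C.1}] Equation \eqref{eq:sde} is pathwise unique: on any stochastic basis,
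 two solutions with the same square integrable initial value coincide.
\item[\textbf{C.2}] $\Lambda(a,b)\le K|a-b|$ for all $a,b\in\R$.
\end{itemize}
If $a\mapsto a+\eta(a;z)$ is nondecreasing for every $z$, we say that the jumps
\emph{preserve order}. In that case C.2 holds with $K=0$. In general, with $r=a-b$ and
$y=\eta(a;z)-\eta(b;z)$, the number $\Lambda(a,b)$ is the $m$-integral of the middle term in
\begin{equation}\label{eq:elem}
0\le|r+y|-|r|-y\sgn r\le \frac{y^2}{2|r|}\qquad(r\ne0).
\end{equation}
Thus $\Lambda$ is finite, and by Fatou's lemma it is lower semicontinuous.

\begin{rem}\label{rem:ex}
Subject to A.3, conditions C.1 and C.2 hold in the following cases.
\begin{itemize}
\item[(i)] $G$ is Lipschitz, with any constant. By \eqref{eq:elem} one can take
 $K=\frac12\mathrm{Lip}(G)^2$.
\item[(ii)] $\eta=0$ and $\sigma$ satisfies the condition of \cite{YW}, for instance
 $\sigma$ is $\frac12$-H\"older. Analogous criteria for order-preserving jumps are given in
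 \cite{FL,LM,LP}.
\item[(iii)] $\eta=0$, $\inf\sigma>0$, and $|\sigma(a)-\sigma(b)|^2\le|\Gamma(a)-\Gamma(b)|$
 for a bounded increasing $\Gamma$ \cite{LeGall}. The modulus of continuity of such a
 $\sigma$ can be arbitrarily poor.
\item[(iv)] $\sigma(a)=(a^+)^\alpha$ and $\eta(a;z)=(a^+)^{\alpha'}(|z|\wedge1)$, for any
 $\alpha,\alpha'\in(0,1]$. Here $G$ is locally Lipschitz away from $0$. A solution that
 starts in $[0,\infty)$ stays there and, being a martingale, is absorbed at $0$.
 This gives C.1.
\end{itemize}
In contrast with (iv), C.1 fails for $\eta=0$ and $\sigma(a)=|a|^\alpha$ with
$0<\alpha<\frac12$ (Girsanov's example \cite{Girsanov}).
\end{rem}

\subsection{Finite Difference Scheme}
Let $I_j=\Dx\,(j+[0,1)^d)$ for $j\in\Z^d$. We identify a sequence $(u_j)$ with the function
$u_\Dx=\sum_ju_j\mathbf 1_{I_j}$, and we write
$D_i^\pm w(x)=\pm\big(w(x\pm\Dx\,e_i)-w(x)\big)/\Dx$.
Choose Lipschitz functions $f_i^\pm$ such that
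\[
f_i=f_i^++f_i^-,\qquad f_i^+\text{ is nondecreasing},\qquad f_i^-\text{ is nonincreasing},
\]
and let $L_i=\mathrm{Lip}(f_i^+-f_i^-)$. The Engquist--Osher flux corresponds to
$(f_i^+)'=\max(f_i',0)$, and then $L_i=\mathrm{Lip}(f_i)$. The Lax--Friedrichs flux is also
of this form. The scheme is
\begin{equation}\label{eq:scheme}
du_j=B_j(u_\Dx)\,dt+G(u_j(t-))\,dM,\qquad
B_j(u_\Dx)=-\sum_{i=1}^d\big\{D_i^-f_i^+(u_j)+D_i^+f_i^-(u_j)\big\}.
\end{equation}
A \emph{solution of the scheme} is a family of adapted c\`adl\`ag processes satisfying
\eqref{eq:scheme} for which $u_\Dx$ is tempered. For tempered $\mathcal F_0$-measurable
data a solution always exists, possibly on an extension of the stochastic basis
(Section~\ref{sec:compact}). If $G$ is Lipschitz, it is unique and no extension is needed.
In general we do not claim uniqueness, and the estimate below applies to every solution.

\begin{maintheorem}
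Assume A.1--A.3, let $K\ge0$, and put
\[
\mathcal E(t)=\E\|u_\Dx(0)-u_0\|_1+\sum_{i=1}^dV_i\sqrt{2L_i\,t\,\Dx}.
\]
\begin{itemize}
\item[(a)] Suppose that C.1 and C.2 hold. Then \eqref{eq:spde} has a unique BV entropy
solution $u$, and every solution of the scheme satisfies
\begin{equation}\label{eq:main}
\E\|u_\Dx(t)-u(t)\|_1\le e^{Kt}\,\mathcal E(t)\qquad\text{for all }t\in[0,T].
\end{equation}
Moreover, for every countable set $S\subset[0,t]$ and every $\lambda>0$,
\begin{equation}\label{eq:max}
\PP\Big(\sup_{s\in S}e^{-Ks}\|u_\Dx(s)-u(s)\|_1>\lambda\Big)\le\frac{\mathcal E(t)}\lambda .
\end{equation}
\item[(b)] Conversely, fix the fluxes $f_i^\pm$ and one mesh size $\Dx$. Suppose that
\eqref{eq:main} holds on every stochastic basis, for all data as in A.1, all BV entropy
solutions and all solutions of the scheme. Then C.1 and C.2 hold.
\item[(c)] Let $d=1$, $f(a)=f^+(a)=La$ with $L>0$, and $u_\Dx(0)=u_0=\mathbf 1_{\{x<0\}}$.
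For every noise as in (a) and every $t\in(0,T]$,
\[
\liminf_{\Dx\to0}\ \E\|u_\Dx(t)-u(t)\|_1\big/\mathcal E(t)\ \ge\ \pi^{-1/2}.
\]
\end{itemize}
\end{maintheorem}

If $u_j(0)$ is the mean of $u_0$ on $I_j$, the initial error is at most
$\frac12\Dx\sum_iV_i$. For order-preserving jumps, and in particular for Brownian noise,
we obtain a dichotomy: either convergence fails, or it takes place at the deterministic rate.

\begin{maincorollary}
Suppose that the jumps preserve order, and start the scheme from the cell averages of $u_0$.
The following statements are equivalent. In (ii)--(iv) the basis, the data, the solutions
and $t\in[0,T]$ are arbitrary.
\begin{itemize}
\item[(i)] Equation \eqref{eq:sde} is pathwise unique.
\item[(ii)] Problem \eqref{eq:spde} has exactly one BV entropy solution.
\item[(iii)] $\E\|u_\Dx(t)-u(t)\|_1\to0$ as $\Dx\to0$.
\item[(iv)] $\E\|u_\Dx(t)-u(t)\|_1\le\sum_iV_i\big(\frac12\Dx+\sqrt{2L_it\Dx}\big)$.
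\end{itemize}
\end{maincorollary}

\begin{rem}
Under the assumptions of \cite{KMV}, $G$ is Lipschitz and the jumps preserve order. The
solution considered there satisfies \eqref{eq:entropy}: use the nonnegative entropies
$\beta(a)+\eps a^2+C_\eps$ and let $\eps\to0$. Hence (iv) contains the main theorem of
\cite{KMV}.
\end{rem}

\begin{rem}
Without C.2 there may be no rate at all. Let $d=1$, $f=\sigma=0$, $m=\delta_1+\delta_{-1}$
and $\eta(a;\pm1)=\pm\chi(a)$, with $\chi$ bounded and continuous. Solutions of
\eqref{eq:sde} are constant between jumps, so C.1 holds. Solving \eqref{eq:sde} at each $x$
gives $u(t)=u_0+\chi(u_0)$ with positive probability. If $u_0(x)=x$ on $[0,1]$, a suitable
$\chi$ makes the $L^1$ distance of this function from the step functions on the grid decay
as slowly as we please.
\end{rem}

\begin{rem}
Uniqueness is asserted in the BV class, as in the main theorem of \cite{KMV}. We do not
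know whether C.1 and C.2 alone exclude entropy solutions of infinite variation.
\end{rem}

\section{A Priori Estimates}\label{sec:apriori}

\subsection{The Two-Point Motion}
We begin with the behaviour of the distance between two solutions of \eqref{eq:sde}.

\begin{lem}\label{lem:tanaka}
Let $dX=\mu\,dt+G(X_-)\,dM$ and $dY=G(Y_-)\,dM$, with square integrable data and drift.
\begin{itemize}
\item[(a)] $\E|X_t-Y_t|\ge\E|X_0-Y_0|+\E\int_0^t\{\Lambda(X_s,Y_s)-|\mu_s|\}\,ds$.
\item[(b)] If $\mu=0$ and C.1, C.2 hold, then $e^{-Kt}|X_t-Y_t|$ is a supermartingale.
\item[(c)] If $r=a-b\ne0$ and $g=G(a)-G(b)$, then
\[
\frac{\E|r+M_t(g)|-|r|}{t}\le\frac{\|g\|^2}{2|r|},\qquad
\limsup_{t\downarrow0}\frac{\E|r+M_t(g)|-|r|}{t}\le\Lambda(a,b).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $R=X-Y$, and note that $R$ does not jump when $R_-=0$. We apply the Tanaka--Meyer
formula \cite[Section IV.7]{Protter} and compensate the jump sum. This gives
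\[
|R_t|=|R_0|+\int_0^t\big\{\mu_s\sgn R_s+\Lambda(X_s,Y_s)\big\}ds+\ell_t+\text{a martingale}.
\]
The local time $\ell$ is continuous and nondecreasing, and it grows only on $\{R=0\}$.
This proves (a).

In case (b) let $\tau=\inf\{t:R_t=0\}$. Then $\ell_\tau=0$, and $R_\tau=0$ on
$\{\tau<\infty\}$. Applying C.1 to the equation restarted at $\tau\wedge n$, on the event
$\{\tau\le n\}$, we see that $R=0$ after $\tau$. Hence $\ell\equiv0$, and (b) follows from C.2.

The first bound in (c) follows from \eqref{eq:elem}. For the second, let $0<\eps<|r|/2$.
Take a smooth $\beta$ that equals $|\cdot|$ outside $(-\eps,\eps)$ and satisfies
$0\le\beta-|\cdot|\le\eps$. By the It\^o--L\'evy formula, the upper limit is at most
$\mathcal I\beta(r,g)\le\Lambda(a,b)+\eps\,m(|g_1|\ge|r|/2)$. Let $\eps\to0$.
\end{proof}

The next lemma is a version with jumps of a theorem of Kaneko and Nakao \cite{KN}.
It is proved in Section~\ref{sec:compact}.

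\begin{lem}\label{lem:stab}
Assume C.1, and let $X_0$ be square integrable and $\mathcal F_0$-measurable. Then
\eqref{eq:sde} has a solution $X$ on the given basis. Let $T'<\infty$ and
$X^n=X_0^n+\int_0^\cdot G(\xi^n)\,dM$, with $X^n_0$ $\mathcal F_0$-measurable and $\xi^n$
predictable. Suppose that
\begin{equation}\label{eq:approx}
X_0^n\to X_0\text{ in }L^2(\Omega),\qquad\sup_n\sup_{t\le T'}\E|\xi^n_t|^2<\infty,\qquad
\E\int_0^{T'}|\xi^n_t-X^n_t|^2dt\to0 .
\end{equation}
Then $\E\sup_{t\le T'}|X^n_t-X_t|\to0$.
\end{lem}

\subsection{Test Functions Adapted to the Noise}
For $p=(p_1,p_2)\in\R^2$ put
\[
A(p)=|p_1-p_2|,\qquad \mathbf G(p)=(G(p_1),G(p_2)),\qquad
\mathcal L\Phi(p)=\mathcal I\Phi(p,\mathbf G(p)).
\]
Thus $\mathcal L$ is the generator of a pair of solutions of \eqref{eq:sde} driven by the
same noise.

\begin{thm}\label{thm:phi}
Assume C.1 and C.2. There are functions $\Phi_\theta\in C^\infty(\R^2)$,
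$0<\theta\le\frac12$, each with bounded second derivatives, and a constant $C$ independent
of $\theta$, such that for all $p$:
\begin{itemize}
\item[(i)] $|\Phi_\theta(p)-A(p)|\le C\theta\br p$;
\item[(ii)] $|\partial_1\Phi_\theta(p)|\le1$ and $|\partial_2\Phi_\theta(p)|\le1$;
\item[(iii)] $\nabla\Phi_\theta(p)\to\nabla A(p)$ as $\theta\to0$, if $p_1\ne p_2$;
\item[(iv)] $\mathcal L\Phi_\theta(p)\le K\Phi_\theta(p)+C\theta\br p^2$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $\theta$. For $q\in\R^2$, let $Z_t^q=M_t(\mathbf G(q))$ be the planar L\'evy martingale
whose coefficients are frozen at $q$. It is continuous in $(t,q)$ with values in
$L^2(\Omega)$, and $\E|Z^q_t|^2\le Ct\br q^2$. For a function $U$ on $\R^2$ write
\[
\Delta_tU(p,q)=t^{-1}\big\{e^{-Kt}\,\E U(p+Z_t^q)-U(p)\big\}.
\]

\emph{Step 1: a control problem.}
For $\kappa\in(0,1]$ define $U_0=A$ and
\[
U_{n+1}(p)=\sup\Big\{e^{-Kt}\,\E U_n(p+Z^q_t)-\theta t\br q^2\ :\
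0\le t\le\kappa,\ |q-p|_\infty<\kappa\Big\}.
\]
Since $t=0$ is allowed, the $U_n$ increase to a limit $U\ge A$. By induction and Fatou's
lemma, each $U_n$ has linear growth and is lower semicontinuous, and the expression in
braces is lower semicontinuous in $(p,t,q)$. So $U$ is lower semicontinuous, and the
supremum may be restricted to rational $(t,q)$. Monotone convergence gives
\begin{equation}\label{eq:super}
e^{-Kt}\,\E U(p+Z^q_t)\le U(p)+\theta t\br q^2
\qquad\text{for }0\le t\le\kappa,\ |q-p|_\infty<\kappa .
\end{equation}
We claim that $\kappa$ can be chosen so that
\begin{equation}\label{eq:close}
A(p)\le U(p)\le A(p)+\theta^2\br p\qquad\text{for all }p .
\end{equation}

A \emph{strategy} starting from $p$ consists of stopping times
$0=\tau_0\le\dots\le\tau_n=\tau$ and random points $q^0,\dots,q^{n-1}$. It defines
\[
Q_s=q^k\ \text{ for }s\in(\tau_k,\tau_{k+1}],\qquad P_t=p+\int_0^t\mathbf G(Q_s)\,dM,
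\qquad I=\E\int_0^\tau e^{-Ks}\br{Q_s}^2ds .
\]
We require that $(\tau_{k+1},q^k)$ be $\mathcal F_{\tau_k}$-measurable, with
$\tau_{k+1}-\tau_k\le\kappa$ and $|q^k-P_{\tau_k}|_\infty<\kappa$. At step $k$, choose the
first rational pair in a fixed enumeration that is $\eps/n$-optimal for
$U_{n-k}(P_{\tau_k})$. By independence of increments, the resulting strategy satisfies
\begin{equation}\label{eq:value}
U_n(p)\le\eps+\E\big[e^{-K\tau}A(P_\tau)\big]-\theta I .
\end{equation}
For any strategy, It\^o's formula gives $\E[e^{-K\tau}|P_\tau-p|^2]\le CI$, and therefore
\begin{equation}\label{eq:crude}
\E\big[e^{-K\tau}A(P_\tau)\big]\le A(p)+C\sqrt I .
\end{equation}

Suppose that \eqref{eq:close} fails for every $\kappa$. By \eqref{eq:value} there are
$\kappa_l\to0$, points $p^l$ and strategies such that
\begin{equation}\label{eq:contra}
\E\big[e^{-K\tau^l}A(P^l_{\tau^l})\big]-\theta I^l>A(p^l)+\theta^2\br{p^l}.
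\end{equation}
By \eqref{eq:crude}, $C\sqrt{I^l}-\theta I^l>\theta^2\br{p^l}$. Hence $I^l$ and $p^l$ are
bounded, and we may assume $p^l\to p$. Fix $T'>0$. Since
$I^l\ge\E[\tau^le^{-K\tau^l}]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:late}
\E\big[e^{-K\tau^l}A(P^l_{\tau^l});\,\tau^l>T'\big]
\le\Big(\E\big[e^{-K\tau^l}A(P^l_{\tau^l})^2\big]\Big)^{1/2}\Big(\frac{I^l}{T'}\Big)^{1/2}
\le\frac{C_\theta}{\sqrt{T'}} .
\end{equation}
Continue each strategy beyond $\tau^l$ by steps of length $\kappa_l$, with
$q^k=P^l_{\tau_k}$. The event $\{\tau_k<s\le\tau_{k+1}\}$ belongs to
$\mathcal F_{\tau_k}$, so
\[
\E|Q^l_s-P^l_s|^2\le4\kappa_l^2+C\kappa_l\,\E\br{Q^l_s}^2 .
\]
For large $l$ this implies $\E\br{Q^l_s}^2\le C\,\E\br{P^l_s}^2$. By Gronwall's lemma these
moments are bounded on $[0,T']$, uniformly in $l$. Both components of $P^l$ thus satisfy
\eqref{eq:approx}. By Lemma~\ref{lem:stab}, $\E\sup_{t\le T'}|P^l_t-P_t|\to0$, where $P$ is
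now the pair of solutions of \eqref{eq:sde} starting from $p$. Lemma~\ref{lem:tanaka}(b)
and optional stopping yield
\[
\E\big[e^{-K\tau^l}A(P^l_{\tau^l});\,\tau^l\le T'\big]
\le\E\big[e^{-K(\tau^l\wedge T')}A(P_{\tau^l\wedge T'})\big]+o(1)\le A(p)+o(1).
\]
Together with \eqref{eq:contra} and \eqref{eq:late}, this gives
$\theta^2\le C_\theta/\sqrt{T'}$, which is false for large $T'$. The claim is proved.
We fix $\kappa$ so that \eqref{eq:close} holds.

\emph{Step 2: the gradient bound.}
Define
\[
\widetilde U(p)=\inf_{r\in\R^2}\big\{U(p-r)+|r_1|+|r_2|\big\}.
\]
This function is $1$-Lipschitz in each variable. So is $A$, and hence
$A\le\widetilde U\le U$. Put $\eps=\min(\kappa/4,\theta^3)$. We show that for
$|q-p|\le\eps$ the function $F=\widetilde U$ satisfies
\begin{equation}\label{eq:dini}
\sup_{0<t\le\kappa}\Delta_tF(p,q)\le C_\theta\br q^2,\qquad
\limsup_{t\downarrow0}\Delta_tF(p,q)\le C\theta\br q^2 .
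\end{equation}
The infimum is attained at some $r$, and $|r_1|+|r_2|\le U(p)\le2\br p$. Define $q'$ by
\[
q_i'=q_i\quad\text{if }|r_i|\le\kappa/2,\qquad q_i'=q_i-r_i\quad\text{if }|r_i|>\kappa/2 .
\]
Then $|q'-(p-r)|_\infty<\kappa$ and $\br{q'}\le C\br q$. By the definition of $\widetilde U$,
\[
\widetilde U(p+Z_t^q)\le U(p-r+Z_t^{q'})+\sum_{i=1}^2\big|r_i+M_t(G(q_i)-G(q_i'))\big| .
\]
If $|r_i|\le\kappa/2$, the $i$-th summand equals $|r_i|$. Using \eqref{eq:super} at
$(p-r,q')$ we obtain
\[
\Delta_t\widetilde U(p,q)\le\theta\br{q'}^2
+\sum_{i:\,|r_i|>\kappa/2}\frac{e^{-Kt}\,\E|r_i+M_t(G(q_i)-G(q'_i))|-|r_i|}{t}.
\]
In the remaining summands $r_i=q_i-q_i'$, so Lemma~\ref{lem:tanaka}(c) applies. Each of
them is at most $C\br q^2/\kappa$, and its upper limit is at most
$\Lambda(q_i,q_i')-K|r_i|\le0$. This proves \eqref{eq:dini} for $\widetilde U$.

\emph{Step 3: the gradient away from the diagonal.}
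Let
\[
\widehat U(p)=(1-\theta)A(p)+2\theta^2\br p,\qquad \Psi=\min(\widetilde U,\widehat U).
\]
As $1-\theta+2\theta^2\le1$, the function $\Psi$ is $1$-Lipschitz in each variable.
We check \eqref{eq:dini} for $F=\Psi$. If $\Psi(p)=\widetilde U(p)$, then
$\Delta_t\Psi(p,q)\le\Delta_t\widetilde U(p,q)$ and Step 2 applies.

Otherwise $\Delta_t\Psi(p,q)\le\Delta_t\widehat U(p,q)$. Moreover $\widehat U(p)<U(p)$, so
\eqref{eq:close} forces $A(p)\ge\theta$. By symmetry we may suppose $r:=p_1-p_2\ge\theta$.
Then $r':=q_1-q_2$ satisfies $|r-r'|\le2\theta^3$ and $r'\ge\theta/2$. For real $y$ we have
$(r+y)^-\le(r'+y)^-+|r-r'|\,y^2/r^2$. We apply this to the centred variable
$Y=M_t(G(q_1)-G(q_2))$ and find
\[
\E|r+Y|-r\le\E|r'+Y|-r'+4\theta\,\E Y^2 .
\]
By Lemma~\ref{lem:tanaka}(c) and C.2, $\Delta_tA(p,q)$ is at most $C_\theta\br q^2$, and its
upper limit is at most $K(r'-r)+C\theta\br q^2$. The function $\br\cdot$ has bounded second
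derivatives, so $\Delta_t\br\cdot(p,q)\le C\br q^2$. Hence \eqref{eq:dini} holds for $\Psi$.

\emph{Step 4: smoothing.}
Let $\Phi_\theta=\Psi*\varrho$, where $\varrho$ is a smooth probability density on $\R^2$
supported in the ball of radius $\eps$. Its second derivatives are bounded because $\Psi$
is Lipschitz, and (ii) holds. Property (i) follows from
$(1-\theta)A\le\Psi\le A+\theta^2\br\cdot$. On the set $\{A\ge2\theta\br\cdot\}$ we have
$\widehat U\le A\le\widetilde U$, so $\Psi=\widehat U$ there. This gives (iii).
Finally, by the It\^o--L\'evy formula, \eqref{eq:dini} and Fatou's lemma,
\[
\mathcal L\Phi_\theta(q)-K\Phi_\theta(q)=\lim_{t\downarrow0}\Delta_t\Phi_\theta(q,q)
=\lim_{t\downarrow0}\int\Delta_t\Psi(p,q)\,\varrho(q-p)\,dp\le C\theta\br q^2 .\qedhere
\]
\end{proof}

\subsection{The Entropy Condition at a Fixed Time}
From now on $\varrho_\eps$ is a standard radial mollifier on $\R^d$, and
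$w^\eps=w*\varrho_\eps$. If $\TV(w)<\infty$, let $\pi_w(\xi)$ be the perimeter of
$\{w>\xi\}$. By the coarea formula, $\int\pi_w\,d\xi\le\TV(w)$.

\begin{lem}\label{lem:bv}
Let $\TV(w)<\infty$, $\varphi\in C_c(\R^d)$ and $\chi\in C_b(\R)$. The limit
\[
\mathcal T_w(\chi,\varphi)=-\lim_{\eps\to0}\int\chi(w^\eps)\,\varphi\,\Div\big(f(w)^\eps\big)\,dy
\]
exists, and the integrals are bounded by $C\|\chi\|_\infty\|\varphi\|_\infty\TV(w)$. Moreover,
\begin{equation}\label{eq:coarea}
|\mathcal T_w(\chi,\varphi)|\le C\|\varphi\|_\infty\int_\R|\chi(\xi)|\,\pi_w(\xi)\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
We use the fine properties of BV functions \cite[Chapter 3]{AFP}. The measure
$\mu=\Div f(w)$ satisfies $|\mu|\le C|\nabla w|$, and the integral equals
$\int(\chi(w^\eps)\varphi)^\eps\,d\mu$. This gives the uniform bound.

For $|\nabla w|$-a.e.\ $y$, the functions $x\mapsto w(y+\eps x)$ converge in
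$L^1_{\rm loc}$ to $w^-+(w^+-w^-)\mathbf 1_{\{x\cdot\nu>0\}}$. Here $\nu$ is a unit vector
and $w^\pm$ are the traces at $y$, which may be equal. It follows that
$w^\eps(y+\eps x)\to w^-+(w^+-w^-)F(x\cdot\nu)$, where $F$ is the distribution function of
$x\cdot\nu$ under $\varrho_1(x)\,dx$. Under that measure $F(x\cdot\nu)$ is uniform on
$[0,1]$. By dominated convergence,
\[
\mathcal T_w(\chi,\varphi)=-\int\overline\chi\,\varphi\,d\mu,\qquad
\overline\chi=\int_0^1\chi\big(w^-+\lambda(w^+-w^-)\big)\,d\lambda .
\]
Let $\Gamma'=|\chi|$. By Vol'pert's chain rule, $\int\overline{|\chi|}\,d|\nabla w|$ is the
total mass of $\nabla\Gamma(w)$. By the coarea formula this mass is
$\int|\chi|\pi_w\,d\xi$, and \eqref{eq:coarea} follows.
\end{proof}

By \eqref{eq:coarea}, $\mathcal T_w(\cdot,\varphi)$ extends to bounded Borel functions
$\chi$, and it is continuous under bounded a.e.\ convergence. Let
$\ff(a,b)=\sgn(a-b)(f(a)-f(b))$ be the Kru\v zkov flux.

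\begin{lem}\label{lem:fixed}
Let $u$ be a BV entropy solution. For a.e.\ $(\omega,t)$ the inequality
\[
\mathcal T_{u(t)}\big(\sgn(\cdot-k),\varphi\big)\le\int\ff(u(t,y),k)\cdot\nabla\varphi(y)\,dy
\]
holds simultaneously for all $k\in\R$ and all $0\le\varphi\in C_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
By \eqref{eq:weak}, for each $y$,
\begin{equation}\label{eq:moll}
du^\eps(t,y)=-\Div\big(f(u)^\eps\big)(t,y)\,dt+G(u)^\eps(t,y)\,dM .
\end{equation}
Let $(\beta,\zeta)$ be an entropy pair and $0\le\vartheta\in C_c^\infty(0,T)$. Apply the
It\^o--L\'evy formula to $\beta(u^\eps)\vartheta(t)\varphi(y)$ and integrate in $y$.
As $\eps\to0$, we have $u^\eps\to u$ and $G(u)^\eps\to G(u)$ in $L^2$ with respect to
$(\omega,t,y)$, locally in $y$. Hence the terms containing $\mathcal I\beta$ converge in
$L^1$, and those containing $\mathcal N\beta$ converge in $L^2$. Lemma~\ref{lem:bv} handles
the drift. We obtain \eqref{eq:entropy} as an equality, with the flux term replaced by
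$\int\vartheta\,\mathcal T_{u(t)}(\beta',\varphi)\,dt$. Subtracting it from
\eqref{eq:entropy} gives
\[
\int_0^T\vartheta(t)\Big\{\int\zeta(u(t))\cdot\nabla\varphi\,dy
 -\mathcal T_{u(t)}(\beta',\varphi)\Big\}dt\ge0\qquad\text{a.s.}
\]
So the expression in braces is nonnegative for a.e.\ $(\omega,t)$. We take one null set for
countably many $\beta$, approximating $|\cdot-k|$ for rational $k$, and for a countable
$C^1$-dense family of $\varphi\ge0$ supported in each ball of integer radius. The general
case follows by continuity, using \eqref{eq:coarea}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In Sections \ref{sec:kato}--\ref{sec:error} we assume C.1 and C.2. We fix $t\in[0,T]$, and
$\tau$ denotes a stopping time with finitely many values in $[0,t]$. Put
$\ff_i^\pm(a,b)=|f_i^\pm(a)-f_i^\pm(b)|$, so that
\begin{equation}\label{eq:split}
\ff_i=\ff_i^+-\ff_i^-,\qquad \ff_i^+(a,b)+\ff_i^-(a,b)\le L_i|a-b| .
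\end{equation}

\subsection{Kato's Inequality}\label{sec:kato}

\begin{lem}\label{lem:kato}
Let $u$ be a BV entropy solution, and let $v$ be either a BV entropy solution or a solution
of the scheme. Let $\phi(x,y)=\rho(x-y)\psi_\gamma(y)$ with $0\le\rho\in C_c^\infty(\R^d)$.
Then
\begin{multline}\label{eq:kato}
\E\Big[e^{-K\tau}\!\iint|u(\tau,y)-v(\tau,x)|\,\phi\,dx\,dy\Big]
\le\E\iint|u(0,y)-v(0,x)|\,\phi\,dx\,dy\\
+\E\int_0^\tau e^{-Ks}\iint\big\{\ff\cdot\nabla_y\phi+\mathcal Q\big\}\,dx\,dy\,ds .
\end{multline}
Here $\mathcal Q=\ff\cdot\nabla_x\phi$ in the first case, and
$\mathcal Q=\sum_i(\ff_i^+D_i^+\phi-\ff_i^-D_i^-\phi)$ in the second. The fluxes are
evaluated at $(u(s,y),v(s,x))$, and the differences act on $x$.
\end{lem}

\begin{proof}
Since $u$ and $v$ are tempered, a cut-off reduces the claim to
$0\le\phi\in C_c^\infty(\R^{2d})$. Let $v$ solve the scheme, and write
$B(s,x)=B_j(v(s))$ for $x\in I_j$. Using \eqref{eq:moll}, apply the It\^o--L\'evy formula to
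$e^{-Ks}\Phi_\theta(u^\eps(s,y),v(s,x))$ on $[0,\tau]$. Take expectations, integrate against
$\phi$, and let $\eps\to0$ with $\theta$ fixed. The limit is justified as in
Lemma~\ref{lem:fixed}, and it gives
\[
\E\Big[e^{-Ks}\iint\Phi_\theta(u(s,y),v(s,x))\,\phi\,dx\,dy\Big]_{s=0}^{s=\tau}
=\E\int_0^\tau e^{-Ks}(J_1+J_2+J_3)\,ds,
\]
where
\begin{gather*}
J_1=\int\mathcal T_{u(s)}\big(\partial_1\Phi_\theta(\cdot,v(s,x)),\phi(x,\cdot)\big)\,dx,
\qquad J_2=\iint\partial_2\Phi_\theta(u,v)\,B\,\phi\,dx\,dy,\\
J_3=\iint(\mathcal L\Phi_\theta-K\Phi_\theta)(u,v)\,\phi\,dx\,dy .
\end{gather*}
Now let $\theta\to0$. By Theorem~\ref{thm:phi}(i), the left side converges to the
corresponding terms of \eqref{eq:kato}. By (ii), (iv) and \eqref{eq:coarea}, all integrands
on the right have integrable upper bounds independent of $\theta$. By Fatou's lemma it is
enough to bound their upper limits.

By (iv), $\limsup J_3\le0$. By (ii) and (iii), $\partial_1\Phi_\theta(\cdot,k)$ converges
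to $\sgn(\cdot-k)$ boundedly and a.e., for every $k$. Lemma~\ref{lem:fixed} with $k=v(s,x)$
then gives $\lim J_1\le\iint\ff\cdot\nabla_y\phi\,dx\,dy$.

For $J_2$, let $x\in I_j$ and $k=u(s,y)$. Every limit point $\varsigma$ of
$\partial_2\Phi_\theta(k,v_j)$ satisfies $|\varsigma|\le1$, and
$\varsigma=\sgn(v_j-k)$ if $v_j\ne k$. Consequently
$\varsigma\,(f_i^\pm(v_j)-f_i^\pm(k))=\pm\ff_i^\pm(k,v_j)$, also when $v_j=k$. For the
neighbouring cells we use only $|\varsigma|\le1$. This yields
\[
\varsigma B_j\le\frac1\Dx\sum_i\big\{\ff_i^+(k,v_{j-e_i})-\ff_i^+(k,v_j)
+\ff_i^-(k,v_{j+e_i})-\ff_i^-(k,v_j)\big\}.
\]
After a shift in $x$ we get $\limsup J_2\le\iint\mathcal Q\,dx\,dy$, which proves
\eqref{eq:kato}.

If $v$ is a BV entropy solution, we mollify it too. In the drift coming from $u^\eps$,
replacing $v^\eps(s,x)$ by $v(s,x)$ changes the $y$-integral by at most
$C\min(1,|v^\eps-v|(s,x))\TV(u(s))$. This tends to zero by dominated convergence. The same
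holds with $u$ and $v$ exchanged. Both drifts are then treated like $J_1$.
\end{proof}

\subsection{Uniqueness and Spatial Bounded Variation}
Let $u,v$ be BV entropy solutions with $\E\|u_0-v_0\|_1<\infty$. Take $\rho=\varrho_\delta$
and $\gamma\le1$ in \eqref{eq:kato}. Since $|(\nabla_x+\nabla_y)\phi|\le\gamma\phi$, the
limit $\delta\to0$ gives
\[
\E\Big[e^{-K\tau}\!\int|u-v|(\tau)\,\psi_\gamma\,dx\Big]
\le\E\|u_0-v_0\|_1+C\gamma\int_0^t\E\int|u-v|(s)\,\psi_\gamma\,dx\,ds .
\]
With $\tau=t$, Gronwall's lemma bounds the last integral uniformly in $\gamma$.
Letting $\gamma\to0$ we find
\[
\E\big[e^{-K\tau}\|u(\tau)-v(\tau)\|_1\big]\le\E\|u_0-v_0\|_1 .
\]
This proves uniqueness. Now take $v=u(\cdot,\cdot+\delta e_i)$, divide by $\delta$ and let
$\delta\to0$. By Fatou's lemma,
\begin{equation}\label{eq:tv}
\E\big[e^{-K\tau}\TV_i(u(\tau))\big]\le V_i .
\end{equation}
Existence is proved in Section~\ref{sec:exist}.

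\subsection{The Error Estimate}\label{sec:error}
We have no BV bound for a general solution of the scheme. Following Cockburn and Gremaud
\cite{CG}, we therefore estimate the consistency error by the variation of the exact
solution.

We may assume $\mathcal E(t)<\infty$. Take $v=u_\Dx$, $\int\rho=1$ and $\gamma\le1$ in
\eqref{eq:kato}. Put $\tilde\psi=\rho*\psi_\gamma\le1$ and
$e_\gamma(s)=\E\int|u_\Dx(s)-u(s)|\,\tilde\psi\,dx$. In this subsection $C$ may depend on
$\rho$ and $\Dx$, but not on $\gamma$. We have
\[
D_i^\pm\rho-\partial_i\rho=\partial_iR_i^\pm,\qquad
R_i^\pm(x)=\int_0^1\{\rho(x\pm\lambda\Dx\,e_i)-\rho(x)\}\,d\lambda,\qquad
\|R_i^\pm\|_1\le\tfrac12\Dx\,\|\partial_i\rho\|_1 .
\]
By \eqref{eq:split},
\[
\ff\cdot\nabla_y\phi+\mathcal Q=\rho(x-y)\,\ff\cdot\nabla\psi_\gamma(y)
+\psi_\gamma(y)\sum_i\big\{\ff_i^+\,\partial_iR_i^+(x-y)-\ff_i^-\,\partial_iR_i^-(x-y)\big\}.
\]
Integrate the sum by parts in $y$. For every $k$ we have
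$|\partial_i\ff_i^\pm(u,k)|\le|\partial_if_i^\pm(u)|$ as measures. By \eqref{eq:split},
$\TV_i(f_i^+(u))+\TV_i(f_i^-(u))\le L_i\TV_i(u)$. In the terms containing
$\nabla\psi_\gamma$ we use $|\nabla\psi_\gamma|\le\gamma\psi_\gamma$ and
$|u(y)-u_\Dx(x)|\le|u(y)-u(x)|+|u(x)-u_\Dx(x)|$. The result is
\[
\iint\{\ff\cdot\nabla_y\phi+\mathcal Q\}\,dx\,dy
\le\frac\Dx2\sum_iL_i\|\partial_i\rho\|_1\TV_i(u)
+C\gamma\Big(\TV(u)+\int|u_\Dx-u|\,\tilde\psi\,dx\Big).
\]
At the times $0$ and $\tau$ we use
\[
\Big|\iint|u(y)-u_\Dx(x)|\,\phi\,dx\,dy-\int|u-u_\Dx|\,\tilde\psi\,dx\Big|
\le\sum_i\TV_i(u)\int|x_i|\,\rho\,dx .
\]
Inserting these bounds in \eqref{eq:kato} and using \eqref{eq:tv}, we arrive at
\begin{multline*}
\E\Big[e^{-K\tau}\!\int|u_\Dx-u|(\tau)\,\tilde\psi\,dx\Big]\le\E\|u_\Dx(0)-u_0\|_1\\
+\sum_iV_i\Big(2\int|x_i|\,\rho\,dx+\frac{L_it\Dx}2\,\|\partial_i\rho\|_1\Big)
+C\gamma\int_0^t(1+e_\gamma(s))\,ds .
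\end{multline*}
With $\tau=t$, Gronwall's lemma bounds $e_\gamma$ uniformly in $\gamma$. Hence the last
term vanishes as $\gamma\to0$, while $\tilde\psi\uparrow1$.

Finally, let $\rho$ run through mollifications of the uniform density on
$\prod_i[-\delta_i,\delta_i]$. In the limit, the factor multiplying $V_i$ is at most
$\delta_i+L_it\Dx/(2\delta_i)$. Its infimum over $\delta_i>0$ is $\sqrt{2L_it\Dx}$. Thus
\[
\E\big[e^{-K\tau}\|u_\Dx(\tau)-u(\tau)\|_1\big]\le\mathcal E(t).
\]
The choice $\tau=t$ gives \eqref{eq:main}. For finite $S$, let $\tau$ be the first
$s\in S$ at which the level $\lambda$ is exceeded, and $\tau=t$ if there is none. This
gives \eqref{eq:max}, which extends to countable $S$ by monotonicity. Part (a) is proved.

\subsection{Necessity of the Conditions}
Let $X,Y$ solve \eqref{eq:sde} with $X_0=Y_0\in L^2(\Omega)$. Then $u(t,x)=X_{t-}$ is a BV
entropy solution, $u_j(t)=Y_t$ solves the scheme, and $\mathcal E\equiv0$. So
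\eqref{eq:main} gives $X=Y$ on $[0,T]$. Restarting at multiples of $T$ gives C.1.

Next let $a\ne b$, and let $X$ be the solution starting from $a$. Solve the scheme with
$u_j(0)=b$ for $j\in\mathcal C_n=\{1,\dots,n\}^d$, and $u_j(0)=a$ otherwise. By
\eqref{eq:main},
\[
\sum_{j\in\mathcal C_n}\E|u_j(t)-X_t|\le e^{Kt}n^d|a-b| .
\]
Apply Lemma~\ref{lem:tanaka}(a) to each summand, subtract $n^d|a-b|$, divide by $t$ and
let $t\downarrow0$. The processes are continuous in $L^2(\Omega)$ and $\Lambda$ is lower
semicontinuous, so
\[
n^d\Lambda(a,b)-\sum_{j\in\mathcal C_n}|B_j(u_\Dx(0))|\le Kn^d|a-b| .
\]
Only boundary cells contribute to the sum, which is therefore $\mathcal O(n^{d-1})$.
Letting $n\to\infty$ gives C.2. Part (b) is proved.

In the Main Corollary, (i) implies the other statements by part (a) with $K=0$. If (i)
fails, two different solutions of \eqref{eq:sde} with the same initial value, regarded as
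constant functions of $x$, violate each of (ii)--(iv).

\subsection{Sharpness}
In the situation of (c) the flux is linear and the noise terms are martingales. Hence
$\E u$ and $\E u_\Dx$ solve the corresponding equations without noise. Let $\nu$ be a
Poisson variable of mean $Lt/\Dx$. Then $\E u(t,x)=\mathbf 1_{\{x<Lt\}}$ and
$\E u_\Dx(t,x)=\PP(\nu\Dx>x)$. By Jensen's inequality and the central limit theorem,
\[
\E\|u_\Dx(t)-u(t)\|_1\ge\|\E u_\Dx(t)-\E u(t)\|_1=\E|\nu\Dx-Lt|\sim\sqrt{2Lt\Dx/\pi}.
\]
Since $\mathcal E(t)=\sqrt{2Lt\Dx}$, this proves (c). \qed

\section{Appendix}\label{sec:app}

This section uses only Lemma~\ref{lem:tanaka} from the preceding ones.

\subsection{Solvability of the Scheme and Proof of Lemma~\ref{lem:stab}}\label{sec:compact}
We use stable convergence \cite{JM}, that is, convergence in the sense of Young measures.
The time horizon is arbitrary, and we call it $T$.

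\begin{lem}\label{lem:compact}
Let $\mathcal J$ be countable. For $j\in\mathcal J$, let $B_j:\R^{\mathcal J}\to\R$ be a
Lipschitz function of finitely many coordinates, and let
\[
X_j^n=X_j^n(0)+\int_0^\cdot B_j(\xi^n)\,ds+\int_0^\cdot G(\xi_j^n)\,dM
\]
be adapted, with $\xi^n$ predictable. Suppose that each coordinate satisfies
\eqref{eq:approx}. Then a subsequence of $X^n$ converges in law in
$\mathcal Y=L^2(0,T)^{\mathcal J}$ to a solution of $dX_j=B_j(X)\,dt+G(X_{j-})\,dM$ with
initial value $X(0)$. This solution is defined on an extension of the stochastic basis.
\end{lem}

\begin{proof}
We have $\E|X_j^n(t)-X_j^n(s)|^2\le C_j|t-s|$. So $X_j^n$ is bounded in
$L^2(\Omega;W^{1/4,2}(0,T))$, and the laws of $X^n$ are tight on $\mathcal Y$. We apply
Prokhorov's theorem for Young measures \cite{Balder}. It provides a subsequence and a
probability $\bar\PP$ on $\Omega\times\mathcal Y$, with first marginal $\PP$, such that
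$\E F(\cdot,X^n)\to\bar\E F$ for all bounded $F(\omega,y)$ that are measurable in $\omega$
and continuous in $y$.

Let $X$ be the second coordinate. Let $\bar{\mathcal F}_t$ be the usual augmentation of the
filtration generated by $\mathcal F_t$ and $X|_{(0,t)}$. The increments of $(W,N)$ after
time $t$ are independent of $\mathcal F_t$, and $X^n|_{(0,t)}$ is
$\mathcal F_t$-measurable. This independence passes to the limit. So $W$ and $N$ remain a
Brownian motion and a Poisson measure for $\bar{\mathcal F}_t$.

Divide $(0,T)$ into $k$ equal intervals. For $g\in L^2(0,T;H)$, let $\mathcal A_kg$ vanish
on the first interval. On each later interval let it be the mean of $g$ over the preceding
one, projected on the first $k$ vectors of an orthonormal basis of $H$. The operators
$\mathcal A_k$ are contractions and converge to the identity uniformly on compact sets.
By A.3, the map $y\mapsto G(y)$ is continuous from $L^2(0,T)$ to $L^2(0,T;H)$. Define
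\[
R_{j,k}(\omega,y)=y_j-X_j(0)-\int_0^\cdot B_j(y)\,ds-\int_0^\cdot\mathcal A_kG(y_j)\,dM
\ \in L^2(0,T).
\]
The last integral is a finite sum, so $R_{j,k}$ is continuous in $y$. By tightness and
\eqref{eq:approx}, $\mathcal A_kG(X_j^n)-G(\xi_j^n)\to0$ in probability in $L^2(0,T;H)$ as
$n,k\to\infty$. The stochastic integral is continuous for this convergence. Hence
\[
\bar\E\big[1\wedge\|R_{j,k}\|_{L^2}\big]
=\lim_n\E\big[1\wedge\|R_{j,k}(\cdot,X^n)\|_{L^2}\big]\longrightarrow0
\qquad(k\to\infty).
\]
On the extension, $\mathcal A_kG(X_j)$ is predictable and converges to $G(X_j)$. So $X$
satisfies the equation for a.e.\ $t$, and the right side of the equation provides a
c\`adl\`ag version.
\end{proof}

For the scheme we take the Euler approximations, $\xi^n(t)=X^n(k/n)$ on $(k/n,(k+1)/n]$.
Linear growth and Gronwall's lemma bound $\sum_j\psi_\gamma(j\Dx)\,\E|X_j^n(t)|^2$
uniformly in $n$ and $t$. This implies \eqref{eq:approx}. Lemma~\ref{lem:compact} gives a
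solution of \eqref{eq:scheme}, which is tempered by Fatou's lemma. A BV entropy solution
remains one on the extended basis.

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
We follow Gy\"ongy and Krylov \cite{GK}. Apply Lemma~\ref{lem:compact} to any pair of
subsequences of $X^n$. The limit consists of two solutions of \eqref{eq:sde} with the same
initial value, and they coincide by C.1. Hence $X^n$ is Cauchy in probability in
$L^2(0,T)$, and $\xi^n$ has the same limit. Then $G(\xi^n)$ converges in probability in
$L^2(0,T;H)$. It follows that $X^n$ converges uniformly in probability, and that the limit
solves \eqref{eq:sde}. By Doob's inequality $\sup_t|X^n_t|$ is bounded in $L^2(\Omega)$,
which gives convergence in mean. Euler approximations satisfy \eqref{eq:approx}, so this
also proves existence.
\end{proof}

\subsection{Existence of a BV Entropy Solution}\label{sec:exist}
Assume C.1 and C.2. We use operator splitting, as in \cite{HR,KS}. Let $S_r$ be
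Kru\v zkov's semigroup for $\partial_tw+\Div f(w)=0$. Since $f$ is globally Lipschitz,
$S_r$ extends to a Lipschitz map of $L^1(\psi_\gamma dx)$. It satisfies the entropy
inequalities and the classical bounds
\[
\TV(S_rw)\le\TV(w),\qquad\|S_rw-w\|_1\le Cr\TV(w),\qquad
\int(S_rw)^2\psi_\gamma\,dx\le e^{C\gamma r}\!\int w^2\psi_\gamma\,dx .
\]
Let $\Dt=T/n$, $t_k=k\Dt$ and $u^\Dt(0)=u_0$. On $[t_{k-1},t_k)$ let $u^\Dt(\cdot,x)$ solve
\eqref{eq:sde} for a.e.\ $x$, and put $u^\Dt(t_k)=S_\Dt u^\Dt(t_k-)$. The solutions of
\eqref{eq:sde} are limits of Euler approximations, so they can be chosen jointly measurable
in $x$. We apply Lemma~\ref{lem:tanaka}(b) at the points $x$ and $x+\delta e_i$, and use
the It\^o isometry and the bounds on $S_r$. Uniformly in $\Dt$, this gives
\begin{equation}\label{eq:splitbounds}
\begin{gathered}
\E\int|u^\Dt(t)|^2\psi_\gamma\,dx\le C_\gamma,\qquad
\E\TV(u^\Dt(t))\le e^{Kt}\sum_iV_i,\\
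\E\int|u^\Dt(t)-u^\Dt(s)|\,\psi_1\,dx\le C\sqrt{|t-s|+\Dt}.
\end{gathered}
\end{equation}

Take two steps $\Dt$ and $\Dt'$. With $\delta\le1$ and
$\phi=\varrho_\delta(x-y)\psi_1(y)$, set
\[
J(t)=e^{-Kt}\,\E\iint|u^\Dt(t,x)-u^{\Dt'}(t,y)|\,\phi\,dx\,dy .
\]
By Lemma~\ref{lem:tanaka}(b), $J$ does not increase between grid times. At $t_k$ we apply
Kru\v zkov's inequality to $S_ru^\Dt(t_k-)$, with the current value of $u^{\Dt'}$ at $y$ as
the constant. Since $\ff$ is Lipschitz, \eqref{eq:splitbounds} shows that $J$ increases by
at most
\[
\int_{t_{k-1}}^{t_k}e^{-Ks}\,\E\iint\ff\big(u^\Dt(s,x),u^{\Dt'}(s,y)\big)\cdot\nabla_x\phi
\,dx\,dy\,ds+C_\delta\,\Dt\sqrt{\Dt+\Dt'} .
\]
The analogous bound, with $\nabla_y\phi$, holds at the times of the other grid. At a common
grid time we perform the two updates in succession. We add these bounds and use
$|(\nabla_x+\nabla_y)\phi|\le\phi$. The two incomplete last intervals cost at most
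$C_\delta(\Dt+\Dt')$, and so
\[
J(t)\le J(0)+C\int_0^tJ(s)\,ds+C_\delta\sqrt{\Dt+\Dt'} .
\]
Gronwall's lemma and the variation bound in \eqref{eq:splitbounds} give
\[
\sup_{t\le T}\,\E\int|u^\Dt(t)-u^{\Dt'}(t)|\,\psi_1\,dx\le C\delta+C_\delta\sqrt{\Dt+\Dt'} .
\]
Hence $u^\Dt$ converges in $L^1(\PP\otimes dt\otimes\psi_1dx)$. The limit $u$ is
predictable, being also the limit of $u^\Dt(t-)$. It inherits the first two bounds in
\eqref{eq:splitbounds}.

It remains to verify \eqref{eq:entropy}. We combine the It\^o--L\'evy formula between grid
times with the entropy inequality for $S_r$ at grid times. This shows that $u^\Dt$
satisfies \eqref{eq:entropy} with the flux term replaced by
\[
\sum_k\int_0^\Dt\!\!\int\zeta\big(S_ru^\Dt(t_k-)\big)\cdot\nabla\varphi(t_k,x)\,dx\,dr .
\]
By \eqref{eq:splitbounds}, this converges in $L^1(\Omega)$ to the flux term for $u$.

The continuous function $a\mapsto\mathcal I\beta(a,G(a))$ has linear growth. Indeed, for
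large $|a|$ we have $\beta''(a)=0$, and the jump integrand vanishes unless
$|\eta(a;z)|\ge|a|/2$. In that case it is at most $C|\eta|\le2C\eta^2/|a|$. By the $L^2$
bound, the corresponding term therefore converges in $L^1(\Omega)$.

The map $a\mapsto\mathcal N\beta(a,G(a))$ is also continuous and of linear growth. So the
stochastic integrands converge in $L^1(\Omega\times(0,T);H)$ and are bounded in $L^2$.
They converge weakly in $L^2$, and hence so do the stochastic integrals. We multiply the
inequality by the indicator of an arbitrary event, take expectations and let $\Dt\to0$.
This gives \eqref{eq:entropy} for $u$. \qed

\end{document}
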